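# Invariant Measures from Small Scaling Factors: a Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martens and Nowicki showed that an $S$-unimodal map with summable scaling factors has an absolutely continuous invariant probability measure. We give a short direct proof, which requires only that the scaling factors tend to zero. It uses no growth estimate along the critical orbit, no induced Markov map and no earlier existence theorem for such measures.

## 1. Introduction

The long-term statistics of an interval map are known once it has an SBR-measure, that is, a measure according to which Lebesgue almost every orbit is distributed. One expects this to happen for almost every member of a natural family. The basic example is the quadratic family
$$q_t(x)=-2tx^2+2t-1,\qquad x\in[-1,1],\quad t\in[0,1].$$

Let $\mathcal P$ be the set of parameters with a periodic attractor, $\mathcal R$ the set of infinitely renormalizable parameters, and $\mathcal I$ the set of all others. For $t\in\mathcal P\cup\mathcal R$ there is a unique SBR-measure, carried by a periodic orbit or by a Cantor set. For $t\in\mathcal I$ Lebesgue measure is ergodic, so an absolutely continuous invariant probability measure (*acip*), if there is one, is the unique SBR-measure. See [MS, Chapter V] for these facts. The set $\mathcal M\subset\mathcal I$ of parameters with an acip has positive measure [Ja], but it is not all of $\mathcal I$ [Jo].

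**Theorem A (Lyubich, Martens, Nowicki).** *The set $\mathcal P\cup\mathcal R\cup\mathcal M$ has full measure in $[0,1]$. Hence almost every quadratic map has a unique SBR-measure.*

The contribution of [MN] to this theorem is a criterion in terms of central intervals. As in [MN], let $f$ be an $S$-unimodal map without periodic attractors whose critical point $0$ is recurrent. An open interval is *nice* if the orbits of its endpoints never enter it. Choose a nice interval $U_1\ni0$. Given $U_n$, let $U_{n+1}$ be the component of $0$ in the set of points of $U_n$ that return to $U_n$. These are the *central intervals*, and the *scaling factors* are
$$\sigma_n=|U_{n+1}|/|U_n|.$$

**Theorem B.** *Let $f$ be as above, with any critical exponent $\alpha>1$. If $\sigma_n\to0$, then $f$ has an acip. In particular this holds when $\sum_n\sigma_n^{1/\alpha}<\infty$.*

The return to $U_n$ is *central* if the first return of $0$ lands in $U_{n+1}$. For a quadratic map with finitely many central returns, the scaling factors decay exponentially [L1].

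**Corollary.** *A quadratic map with finitely many central returns has an acip.*

By [L2], almost every map in $\mathcal I$ has finitely many central returns, the central intervals being taken inside the last renormalization interval. Thus Theorem A follows from Theorem B exactly as in [MN]. The subject of this note is the proof of Theorem B.

In [MN] the critical orbit is decomposed according to its visits to the central intervals, and the derivative along each piece is estimated. This verifies the summability condition of Nowicki and van Strien, whose theorem [NS] then supplies the measure. Bruin, Shen and van Strien [BSS] later showed that it is enough for $\sigma_n$ to be eventually smaller than a constant depending on $\alpha$. So the statement of Theorem B is not new.

The proofs in [NS], [BSS] and [BRSS] pass through a bound $|f^{-k}(A)|\le \mathrm{const}\,|A|^\kappa$ for all Borel sets $A$ and all $k$. The proof in [RS] constructs an induced Markov map and estimates its return times. These methods also give quantitative information about the measure, which is not recovered here.

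The present proof avoids both constructions. It rests on one inequality for the averaged images of Lebesgue measure (Proposition 3.1), obtained by counting how often a single point can obstruct a pull-back. The inequality first bounds the mass near the critical point. It then shows that a singular limit of the averages would vanish near the critical point, and finally that it would vanish on all of $(-1,1)$.

Several ideas are borrowed.

- Proposition 2.1 is the *backward contraction* property of Rivera-Letelier [R], used for interval maps in [BRSS]. Here it is read off directly from the scaling factors.
- Lemma 2.2 is a form of the extension property of first entry maps in [M].
- Splitting preimages at a passage through the critical point, and estimating critical neighbourhoods first, go back to [NS], [BSS] and [BRSS]. The last paper also uses geometric decay of the successive critical pull-backs of a nice interval.
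- The use of convexity for inverse branches comes from [Mi].

What appears to be new is the pointwise count of Lemma 3.3, which holds for intervals that are neither nice nor centred at $0$, together with the argument of Section 4.

The Appendix contains the definitions and two standard lemmas, with proofs. The only dynamical results quoted in the proof of Theorem B are two classical facts stated there.

## 2. Central Intervals and Backward Contraction

From now on $f$ satisfies the hypotheses of Theorem B. Write $v=f(0)$, $B(z,r)=(z-r,z+r)$ and $B(r)=B(0,r)$. Since $|Df(x)|$ is comparable to $|x|^{\alpha-1}$, we can fix $c,C>0$ such that
$$|f(I)|\ge c|I|^\alpha\quad\text{and}\quad v-f(x)\le C|x|^\alpha \tag{1}$$
for all intervals $I$ and all points $x$.

Let $W\subset(-1,1)$ be an open interval and $k\ge0$. Because $f(\pm1)=-1$, each component $T$ of $f^{-k}(W)$ is an open interval whose endpoints are mapped into $\partial W$. If $f^k$ has no critical point in $T$, then $f^k:T\to W$ is a diffeomorphism. We call its inverse a *branch of order $k$ on $W$*. Different branches of the same order on $W$ have disjoint images.

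**Proposition 2.1.** *For every $\varepsilon>0$ there is $r_0\in(0,1)$ such that the following holds for $0<r\le r_0$. If an interval $T$ meets $f(B(r))$ and $f^t(T)\subset B(r)$ for some $t\ge0$, then $|T|\le\varepsilon r^\alpha$.*

We begin with some remarks on the central intervals. Suppose $U_n$ is nice. The open set $G_n=\bigcup_{s\ge1}f^{-s}(U_n)$ then contains neither endpoint of $U_n$, so $U_{n+1}$ is the component of $0$ in $G_n$. The endpoints of $U_{n+1}$ lie outside $G_n$, so $U_{n+1}$ is nice as well. By induction this applies to every $n$. In particular, for an interval $I$,
$$0\in I,\quad f^s(I)\subset U_n\ \text{ for some } s\ge1\quad\Longrightarrow\quad I\subset U_{n+1}. \tag{2}$$

Whether $x\in G_n$ depends only on $f(x)$, so the two endpoints of $U_{n+1}$ have the same image. Put $u_n=\operatorname{dist}(0,\partial U_n)$. By (1) there is a constant $L$ with
$$|U_n|\le Lu_n,\qquad\text{and hence}\qquad |U_{n+1}|/u_n\le L\sigma_n\qquad(n\ge2). \tag{3}$$

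**Lemma 2.2.** *Let $T$ and $W$ be intervals with $U_{n+1}\subset W\subset U_n$ and $f^t(T)\subset W$ for some $t\ge0$. Then $T\subset h(W)$ for a branch $h$ on $U_n$.*

*Proof.* Take $t$ minimal, and let $H$ be the component of $f^{-t}(U_n)$ containing $T$. If $0\in f^j(H)$ for some $j<t$, then (2) gives $f^j(T)\subset f^j(H)\subset U_{n+1}\subset W$, contrary to minimality. So $H$ is the image of a branch $h$ of order $t$, and $T=h(f^t(T))\subset h(W)$. ∎ (Lemma 2.2)

*Proof of Proposition 2.1.* Suppose first that $n$ and $R\ge r$ satisfy $|U_{n+1}|\le R\le u_n/4$. Lemma 2.2 gives a branch $h$ on $U_n$ with $T\subset h(B(R))$.

The interval $Y=f([-R,R])$ has length at most $CR^\alpha$. It meets $T$, so it contains $h(y)$ for some $y\in B(R)$. It is not contained in $h(U_n)$, since (2) would then give $[-R,R]\subset U_{n+1}$. Hence $h$ maps one of the two components of $U_n\setminus\{y\}$ into $Y$.

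That component meets $B(u_n/2)$ in an interval of length at least $u_n/4$. So $|Dh|\le4CR^\alpha/u_n$ somewhere in $B(u_n/2)$. By part (b) of the Distortion Lemma, applied on $B(u_n)$, we have $|Dh|\le36CR^\alpha/u_n$ throughout $B(u_n/2)$. Therefore
$$|T|\le72\,C\,\frac{R}{u_n}\,R^\alpha. \tag{4}$$

Now fix $\eta\in(0,1/4]$ with $72C\eta\le\varepsilon$. Note that $u_n\to0$. For small $r$, let $n$ be the largest index with $r\le\eta u_n$, and put $R=\max\{r,|U_{n+1}|\}$. As $r\to0$ we have $n\to\infty$. So $R\le u_n/4$ for small $r$ by (3), and (4) applies.

If $R=r$, then (4) gives $|T|\le72C\eta r^\alpha\le\varepsilon r^\alpha$. Otherwise $R=|U_{n+1}|\le Lu_{n+1}<Lr/\eta$, and (3) and (4) give
$$|T|\le72\,C\,L\sigma_n\,(L/\eta)^\alpha r^\alpha .$$
This is at most $\varepsilon r^\alpha$ for small $r$, because $\sigma_n\to0$. ∎ (Proposition 2.1)

## 3. Counting Critical Pull-backs

Put $\theta=4^{-1/\alpha}$, and define probability measures on $[-1,1]$ by
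$$\mu_N(A)=\frac1{2N}\sum_{k=0}^{N-1}|f^{-k}(A)|.$$

**Proposition 3.1.** *Let $V=B(z,r)$ and $W=B(z,4r)\subset(-1,1)$. Suppose that an integer $p\ge1$ and a number $\rho>0$ have the following properties, for all branches $g$ on $W$:*

*(i) if $g$ has order at least $p$ and $g(W)$ meets $V$, then $|g(W)|\le r$;*

*(ii) if $v\in g(W)$, then $|g(W)|\le c\rho^\alpha$.*

*Then for all $N$ and all Borel sets $A\subset V$,*
$$\mu_N(A)\le\frac{|A|}{6r}\,\mu_N(W)+p\sum_{j\ge0}\mu_N\big(B(\theta^j\rho)\big). \tag{5}$$

The proof uses the following sets. For $s\ge1$, at most one branch of order $s-1$ on $W$ has $v$ in its image. If there is one, call its image $T_s$ and put
$$E_s=\{x:\ f(x)\in T_s,\ f^s(x)\in V\}.$$
Otherwise put $E_s=\emptyset$.

**Lemma 3.2.** *For all $k\ge0$ and all Borel sets $A\subset V$,*
$$|f^{-k}(A)|\le\frac{|A|}{6r}\,|f^{-k}(W)|+\sum_{s=1}^k|f^{-(k-s)}(E_s)|.$$

*Proof.* By part (a) of the Distortion Lemma, every branch $g$ on $W$ satisfies $|Dg|\le|g(W)|/(6r)$ on $V$. So the first term bounds the measure of the part of $f^{-k}(A)$ covered by images of branches of order $k$.

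Let $y$ be any other point of $f^{-k}(A)$. Take the least $s$ such that $x=f^{k-s}(y)$ is not in the image of a branch of order $s$ on $W$. Then $1\le s\le k$, and $f(x)$ lies in the image $T$ of a branch of order $s-1$.

The component $H$ of $f^{-s}(W)$ containing $x$ has a critical point of $f^s$. But $f(H)\subset T$, and $f^{s-1}$ has no critical point in $T$. Hence $0\in H$, so $v\in T$ and $x\in E_s$. ∎ (Lemma 3.2)

**Lemma 3.3.** *Let $j\ge0$. A point that belongs to more than $pj$ of the sets $E_s$ lies in $B(\theta^j\rho)$.*

*Proof.* Suppose $x\in E_s\cap E_t$ with $t\ge s+p$. The interval $J=f^{s-1}(T_t)$ is mapped diffeomorphically onto $W$ by $f^{t-s}$, and it contains the point $f^s(x)\in V$. By (i), $|J|\le r$, and so $J\subset B(z,2r)\subset W$.

Thus $T_t$ is a connected subset of $f^{-(s-1)}(W)$ containing $v$, which gives $T_t\subset T_s$. The branch $W\to T_s$ therefore maps $J$ onto $T_t$. By part (a) of the Distortion Lemma, its derivative on $B(z,2r)$ is at most $|T_s|/(4r)$ in absolute value. Hence
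$$|T_t|\le\tfrac14|T_s|.$$

If $x$ belongs to more than $pj$ of the sets, we can select $j+1$ of their indices with gaps at least $p$. Let $t$ be the largest one selected. The open interval $T_t$ contains $v$ and $f(x)$, so (1) and (ii) give
$$c|x|^\alpha\le v-f(x)<|T_t|\le4^{-j}c\rho^\alpha .$$
That is, $|x|<\theta^j\rho$. ∎ (Lemma 3.3)

*Proof of Proposition 3.1.* Averaging Lemma 3.2 over $k<N$ gives
$$\mu_N(A)\le\frac{|A|}{6r}\,\mu_N(W)+\int m\,d\mu_N,\qquad m=\sum_{s\ge1}\mathbf 1_{E_s}.$$
By Lemma 3.3,
$$m\le p\sum_{j\ge0}\mathbf 1_{\{m>pj\}}\le p\sum_{j\ge0}\mathbf 1_{B(\theta^j\rho)},$$
and (5) follows. ∎ (Proposition 3.1)

## 4. The Limit Measure is not Singular

This section proves Theorem B. Fix $\gamma\in(0,1)$ so small that
$$\sum_{j\ge0}\sqrt{\theta^j\gamma}\le\tfrac16. \tag{6}$$
Let $r_0$ be given by Proposition 2.1 for $\varepsilon=c(\gamma/4)^\alpha$, and put $r_1=r_0/4$.

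**Lemma 4.1.** *For $z=0$ and $r\le r_1$, conditions (i) and (ii) hold with $p=1$ and $\rho=\gamma r$.*

*Proof.* Let $I$ be the image of a branch on $W=B(4r)$. If $v\in I$, then Proposition 2.1 gives $|I|\le\varepsilon(4r)^\alpha=c(\gamma r)^\alpha$. This is (ii).

If the order is at least $1$ and $I$ meets $B(r)$, then Proposition 2.1 applies to $f(I)$. With (1) it gives $c|I|^\alpha\le|f(I)|\le c(\gamma r)^\alpha$. This implies (i). ∎ (Lemma 4.1)

**Lemma 4.2.** *For all $N$ and all $r>0$ we have $\mu_N(B(r))\le\sqrt{r/r_1}$.*

*Proof.* Fix $N$ and let $M=\sup_{r>0}\mu_N(B(r))/\sqrt r$. The critical point is not periodic, so it is not a critical value of any iterate. Thus $\mu_N$ has bounded density near $0$, and $M<\infty$.

For $r\le r_1$, apply (5) with $A=V=B(r)$. Lemma 4.1 and (6) give
$$\mu_N(B(r))\le\tfrac13M\sqrt{4r}+\tfrac16M\sqrt r=\tfrac56M\sqrt r.$$
For $r>r_1$ we have $\mu_N(B(r))/\sqrt r\le r_1^{-1/2}$. So $M\le\max\{\frac56M,\,r_1^{-1/2}\}$, which forces $M\le r_1^{-1/2}$. ∎ (Lemma 4.2)

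Let $\mu$ be the weak limit of a subsequence of $(\mu_N)$. Since $f$ is continuous, $\mu$ is an invariant probability measure.

**Lemma 4.3.** *Suppose that $\mu$ is singular with respect to Lebesgue measure. If $V$, $p$ and $\rho$ are as in Proposition 3.1, then*
$$\mu(V)\le p\sum_{j\ge0}\mu\big(\overline{B(\theta^j\rho)}\big).$$

*Proof.* There are open sets $A\subset V$ with $\mu(A)=\mu(V)$ and with $|A|$ arbitrarily small. Apply (5) to such a set, and let $N\to\infty$ along the subsequence.

Since $A$ is open, $\mu(A)\le\liminf\mu_N(A)$. The upper limit of the $j$-th term of the series is at most $\mu(\overline{B(\theta^j\rho)})$. By Lemma 4.2 the series is dominated by a geometric series independent of $N$, so upper limits may be taken term by term. This proves the inequality up to an error $|A|/(6r)$. ∎ (Lemma 4.3)

*Proof of Theorem B.* We show that $\mu$ is not singular. Suppose that it is.

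First consider a neighbourhood of the critical point. By Lemma 4.2, the number
$$M=\sup_{0<r\le r_1}\mu(B(r))/\sqrt r$$
is finite. For $r<r_1$ we also have $\mu(\overline{B(r)})\le M\sqrt r$. Lemmas 4.1 and 4.3, together with (6), give $M\le M/6$. Hence $\mu(B(r_1))=0$.

Next take any $z\in(-1,1)$ and put $\rho=r_1/2$. By part (b) of the Shrinking Lemma, condition (ii) holds for $W=B(z,4r)$ once $r$ is small. Fix such an $r$. By part (a), condition (i) holds for some $p$. Lemma 4.3 now gives $\mu(B(z,r))=0$. Since $z$ was arbitrary, $\mu((-1,1))=0$.

On the other hand, $f(x)>x$ for $x\in(-1,0]$. Otherwise $f$ would map $(-1,x)$ into itself, and this interval would contain no preimage of $0$, contrary to the Shrinking Lemma. In particular $v>0$. Also $v<1$, because $0$ is recurrent. With $a=\min\{0,f(v)\}$, the interval $[a,v]\subset(-1,1)$ is therefore mapped into itself. So $\mu_N([a,v])\ge(v-a)/2$ for all $N$, and $\mu([a,v])>0$. This is a contradiction.

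Hence the absolutely continuous part $\nu$ of $\mu$ is not zero. Preimages of null sets under $f$ are null, so $f_*\nu$ is absolutely continuous. Since $f_*\nu\le f_*\mu=\mu$, it follows that $f_*\nu\le\nu$. The two measures have the same mass, so they are equal. Normalizing $\nu$ gives an acip. ∎ (Theorem B)

## 5. Appendix

A $C^1$ map $f:[-1,1]\to[-1,1]$ is called *$S$-unimodal with critical exponent $\alpha>1$* if:

1. $f(\pm1)=-1$, with $Df>0$ on $[-1,0)$ and $Df<0$ on $(0,1]$;
2. in suitable $C^1$ coordinates near $0$ and $f(0)$, the map is $x\mapsto|x|^\alpha$;
3. away from $0$, the map is $C^3$ and $Sf=D^3f/Df-\frac32(D^2f/Df)^2<0$.

A *periodic attractor* is a periodic orbit whose basin contains an interval.

**Distortion Lemma.** *Let $g$ be a branch on $W=B(z,R)$.*

*(a) For $y\in W$ we have $|Dg(y)|\le|g(W)|/\big(2\operatorname{dist}(y,\partial W)\big)$.*

*(b) For $y,y'\in B(z,R/2)$ we have $|Dg(y)|\le9|Dg(y')|$.*

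*Proof.* The chain rule for the Schwarzian derivative gives $Sg\ge0$. The function $\varphi=|Dg|^{-1/2}$ satisfies $D^2\varphi=-\frac12\varphi\,Sg$, so it is concave. A positive concave function on an interval varies by a factor at most $3$ on the middle half. This proves (b).

Moreover $|Dg|=\varphi^{-2}$ is convex. Its value at $y$ is therefore at most its mean over the largest subinterval of $W$ centred at $y$. This proves (a). ∎ (Distortion Lemma)

A *homterval* is a nonempty open interval $H$ with $0\notin f^k(H)$ for all $k\ge0$. We quote two classical facts about $S$-unimodal maps without periodic attractors.

**(F1)** ([MS, Lemma II.3.1]) The images $f^k(H)$, $k\ge0$, of a homterval are pairwise disjoint.

**(F2)** ([Mi], [Ma]; see [MS, Chapter III]) For each neighbourhood $U$ of $0$ there are $K>0$ and $\lambda>1$ such that $|Df^k(x)|\ge K\lambda^k$ whenever $x,\dots,f^{k-1}(x)\notin U$.

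The last lemma is a standard consequence of the absence of wandering intervals. Under our hypothesis it has a short direct proof.

**Shrinking Lemma.** *Let $f$ be as in Theorem B. The iterated preimages of $0$ are dense. Moreover, for every $\delta>0$:*

*(a) there is $p$ such that all branches of order at least $p$ have images of length at most $\delta$;*

*(b) all branches on sufficiently short intervals have images of length at most $\delta$.*

*Proof.* Suppose $H$ is a homterval. By (F1), $|f^k(H)|\to0$. By (F2), every neighbourhood of $0$ is then met by infinitely many of these images. So for each $n$, some iterate maps $H$ into $U_{n+1}$.

By Lemma 2.2, $H\subset h(U_{n+1})$ for a branch $h$ on $U_n$. For large $n$ we have $U_{n+1}\subset B(u_n/2)$, and there $|Dh|\le2/u_n$ by part (a) of the Distortion Lemma. Thus (3) gives $|H|\le2L\sigma_n\to0$. So there are no homtervals, and the preimages of $0$ are dense.

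Choose $p$ such that $\bigcup_{k<p}f^{-k}(0)$ meets every subinterval of $[-1,1]$ longer than $\delta$. The image of a branch of order at least $p$ avoids this set, which proves (a).

For the finitely many orders $k<p$, iterating (1) gives a positive lower bound for $|f^k(T)|$ over all intervals $T$ with $|T|>\delta$. Together with (a), this proves (b). ∎ (Shrinking Lemma)
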